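# Optimal Checking Sequences for Implementations with Extra States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A checking sequence is a single input word that reveals whether a black-box implementation conforms to a finite-state specification. Suppose that the specification has $n$ states and $p$ inputs and that the implementation has at most $\Delta<n$ extra states. With a reliable reset, tests of total length $O(p^{\Delta+1}n^3)$ suffice, and this is optimal. Without a reset, the known general construction is randomized and longer by a factor of order at least $n\log n$. We close this gap for a wide range of $\Delta$. For every fixed input alphabet and $c\log n\le\Delta\le n/\log n$, where $c$ is a constant, the worst-case length of a shortest checking sequence is $\Theta(p^{\Delta+1}n^3)$. For $c\log^2 n\le\Delta\le n/\log^2 n$, we construct sequences of this length deterministically, in time polynomial in their length.

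## 1 Introduction

Protocol stacks, controllers, and sequential circuits are often specified by finite-state machines, and their implementations can often be examined only by supplying inputs and observing outputs. Conformance testing asks for inputs on which every faulty implementation behaves differently from the specification. No finite test achieves this unless the implementation's size is limited. One therefore assumes that the implementation has at most $\Delta$ more states than the specification.

The problem is well understood when the tester can reliably reset the implementation. For a specification with $n$ states and $p$ inputs, and for $\Delta<n$, the W-method of Vasilevskii [11] and Chow [2] produces tests of total length $O(p^{\Delta+1}n^3)$. Vasilevskii also showed that this bound cannot be improved. However, a reset may be unavailable, or it may be one of the functions under test. The whole test must then be a single word, called a *checking sequence*. The difficulty is that the tester does not know the state in which each part of this word is applied. A faulty implementation can use one part of the test to prepare for the next.

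Yannakakis and Lee [13] overcame this difficulty by concatenating random tests and taking a union bound over all implementations. For $\Delta=0$, they obtained the length $O(pn^3+\min(p,n)\,n^4\log n)$. Their argument extends to extra states, where the union bound multiplies the length of the W-method by a factor of order at least $n\log n$. This leaves two questions. Is such a factor necessary? And can checking sequences be constructed deterministically with at most polynomial overhead?

In this paper, we answer both questions for implementations with sufficiently many extra states. Logarithms are to base 2, and $p\ge 2$.

**Theorem 1.1.** *There is a constant $c$ for which the following holds. Let $A$ be a specification with $n$ states and $p$ inputs, and let $\Delta<n$.*

1. *Let $k=\log n+\log\log p$. If $\Delta\ge ck$, then $A$ has a $\Delta$-checking sequence of length*
$$O\big(p^{\Delta+1}n^2(n+\Delta k)\big).$$
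*A randomized algorithm computes such a sequence with probability at least $1-2^{-n}$, in time polynomial in $p^{\Delta}n$.*
2. *The same holds for $k=\log^2 n+\log\log p$ with a deterministic algorithm.*

Together with Vasilevskii's lower bound, this determines the optimal length up to a constant factor.

**Corollary 1.2.** *Let $k=\log n+\log\log p$ and $ck\le\Delta\le n/k$. In the worst case over all specifications with $n$ states and $p$ inputs, a shortest $\Delta$-checking sequence has length $\Theta(p^{\Delta+1}n^3)$.*

A $\Delta$-checking sequence is also one for every smaller number of extra states. Hence, for a fixed alphabet and all $\Delta\le n/\log n$, length $O(p^{\Delta+1}n^3)+n^{O(1)}$ suffices. The absence of a reset thus costs an additive polynomial rather than a polynomial factor.

Our construction has three components. First, we build a word of polynomial length that acts as a reset on every implementation that passes a preliminary test. This word is too long to precede each of the roughly $p^{\Delta+1}n^2$ tests of the W-method. Second, we apply it to a small fraction of the tests. A faulty implementation that passes these must use almost all of its extra states for a single long path to a fault, and only a few steps of this path can accept more than one input. Third, we run the remaining tests in large batches, with one reset per batch. The words in a batch have no long common subsequences. Consequently, when a batch contains the test that follows the path, none of its other tests can interfere.

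We proceed as follows. Section 2 fixes our terminology. In Section 3, we simulate a reset. In Section 4, we present the checking sequence and prove Theorem 1.1. Section 5 contains the matching lower bound. We discuss related work in Section 6 and conclude in Section 7.

## 2 Preliminaries

In this section, we define checking sequences and introduce the notation used in our proofs.

**Machines.** A *machine* is a complete deterministic Mealy machine over a fixed input alphabet $I$ with $|I|=p$. We write $q\cdot x$ for the state reached from $q$ on the word $x$. Two states, possibly of different machines, are *equivalent* if they produce the same output on every word. A *specification* is a strongly connected machine $A$ whose states are pairwise inequivalent. We denote its state set by $S$ and its initial state by $s_0$, and we assume that $n=|S|\ge2$.

By a classical result of Moore [8], there is a set $W$ of at most $n-1$ words, each of length at most $n-1$, such that any two states of $A$ produce different outputs on some word in $W$. Such a set is computable in polynomial time.

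For $s\in S$, let $\alpha_s$ be a shortest word leading from $s_0$ to $s$, and let $\beta_s$ be a shortest word leading from $s$ to $s_0$. A *loop at $s$* is a word $x$ with $s\cdot x=s$. A *loop* is a loop at $s_0$. For any word $x$, we write $\langle x\rangle$ for the loop $x\,\beta_{s_0\cdot x}$.

**Configurations.** An *implementation* is a machine $B$ with at most $n+\Delta$ states. A *configuration* is either a pair $(s,q)$ of a state of $A$ and a state of $B$, or the symbol $\bot$, which records that an output mismatch has occurred. For $a\in I$, we define
$$(s,q)\cdot a=\begin{cases}(s\cdot a,\;q\cdot a)&\text{if $s$ and $q$ produce the same output on $a$,}\\ \bot&\text{otherwise,}\end{cases}$$
and $\bot\cdot a=\bot$. We extend this to words. A *home configuration* is a pair whose first component is $s_0$.

A configuration $e$ is *good* if $e\cdot z\ne\bot$ for all $z\in W$, and *bad* otherwise. In particular, $\bot$ is bad. A word $x$ is *safe from $e$* if $e\cdot y$ is good for every prefix $y$ of $x$, including the empty word and $x$ itself. The following facts are immediate from the definitions.

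- **(F1)** Each state of $B$ occurs in at most one good configuration. Hence there are at most $n+\Delta$ good configurations.
- **(F2)** The states $s$ and $q$ are equivalent iff no bad configuration is reachable from $(s,q)$.

**Checking Sequences.** A word $x$ is a *$\Delta$-checking sequence* for $A$ if, for every implementation $B$ and every home configuration $e$, the configuration $e\cdot x$ is either $\bot$ or a pair of equivalent states. When $e\cdot x\neq\bot$, we say that $B$ *passes* $x$ from $e$.

We make no assumption on the state in which $B$ starts. If $B$ is strongly connected and passes a checking sequence, then $B$ is equivalent to $A$. Otherwise, the guarantee concerns the part of $B$ in which the test ends, since a test may be unable to return to the other parts.

## 3 Simulating a Reset

In this section, we construct a word that acts as a reset when $\Delta<n$. We first introduce an auxiliary notion for partial automata.

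### 3.1 Blocking Words

Consider deterministic automata over an alphabet $Y$ whose transitions may be undefined. Call a state *total* if all of its transitions are defined. A word over $Y$ is *$m$-blocking* if, in every such automaton with at most $m$ states and from every start state, its run either becomes undefined or visits a total state.

The first part of the next lemma is the union-bound argument of [1, 13]. For the second part, we use Nisan's generator [9]. For all $T$, $w$, and $\varepsilon$, this generator is computable in polynomial time, has seed length $O(\log T\cdot\log(Tw/\varepsilon))$, and fools, with error $\varepsilon$, every read-once branching program of width $w$ that reads $T$ bits in order.

**Lemma 3.1.** *Let $M=|Y|$ and $m\ge2$.*

1. *A uniformly random word of length $M\lceil (mM+1)\ln(m+1)+m\rceil$ is $m$-blocking with probability at least $1-e^{-m}$.*
2. *An $m$-blocking word can be computed deterministically in time $2^{O(\log^2(mM))}$.*

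*Proof.* Say that a word *fails* for an automaton and a start state if its run is defined and visits no total state.

(1) In a state that is not total, a random letter is undefined with probability at least $1/M$. A random word of length $N$ therefore fails with probability at most $e^{-N/M}$. It suffices to consider automata with exactly $m$ states, and there are at most $(m+1)^{mM+1}$ choices of such an automaton and a start state. The claim follows by a union bound.

(2) Encode letters by blocks of $\lceil\log M\rceil$ bits so that each letter has probability at least $1/(2M)$. A random word of length $\lceil 2M\ln(4m)\rceil$ then fails with probability at most $1/(4m)$. For a fixed automaton and start state, failure is decided by a read-once branching program of width $O(mM)$.

We apply Nisan's generator with $\varepsilon=1/(4m)$. For a fixed automaton, at most half of the seeds produce a word that fails for some start state. Hence some seed produces a word that fails for no start state. The concatenation of the words for all seeds is therefore $m$-blocking. ∎

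### 3.2 The Reset Word

For $s\in S$ and a word $x$, let $\gamma_s(x)$ be the loop at $s$ that consists of $x$ followed by a shortest word from $s\cdot x$ to $s$. We define
$$Y_s=\{\gamma_s(z)\mid z\in W\}\qquad\text{and}\qquad Y'_s=\{\gamma_s(yz)\mid y\in Y_s\cup\{\epsilon\},\ z\in W\}.$$
Regarding these loops as letters, let $\rho_s$ and $\sigma_s$ be $2n$-blocking words over $Y_s$ and $Y'_s$, respectively. We read them as words over $I$ and define the loops
$$\rho=\prod_{s\in S}\alpha_s\,\rho_s\,\beta_s\qquad\text{and}\qquad\sigma=\prod_{s\in S}\alpha_s\,\sigma_s\,\beta_s .$$

The sets $Y_s$ and $Y'_s$ contain at most $n^2$ words, each of length at most $4n$. By Lemma 3.1, we obtain $\rho$ and $\sigma$ with length $n^{O(1)}$ by a randomized algorithm whose error probability is at most $2n\,e^{-2n}\le 2^{-n}$. We obtain them with length $2^{O(\log^2 n)}$ by a deterministic algorithm.

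**Lemma 3.2.** *Let $\Delta<n$, and suppose that $B$ passes $\sigma$ from some home configuration. Then there is a configuration $g_0$ such that $e\cdot\rho\in\{\bot,g_0\}$ for every home configuration $e$.*

*Proof.* A set of loops at $s$ defines a partial automaton on the states of $B$. The loop $y$ maps $q$ to $q'$ if $(s,q)\cdot y=(s,q')$, and it is undefined at $q$ if $(s,q)\cdot y=\bot$.

Since $B$ passes $\sigma$, the run on each $\sigma_s$ visits a total state $q_s$ of the automaton for $Y'_s$. By the definition of $Y'_s$, the configuration $(s,q_s)$ is good, and so is $(s,q_s)\cdot y$ for every $y\in Y_s$.

Every $s\in S$ thus occurs in a good configuration. By (F1), there are fewer than $2n$ good configurations, so some $u\in S$ occurs in exactly one. It follows that $(u,q_u)\cdot y=(u,q_u)$ for all $y\in Y_u$.

Now consider a run on $\rho$ from a home configuration, and suppose that it does not reach $\bot$. While reading $\rho_u$, it visits a total state $q$ of the automaton for $Y_u$. The configuration $(u,q)$ is good, so $q=q_u$. The remaining loops of $\rho_u$ fix $(u,q_u)$. All such runs therefore agree at the end of $\rho_u$, and hence also at the end of $\rho$. ∎

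## 4 The Checking Sequence

In this section, we prove Theorem 1.1. We start with the ingredients (Section 4.1). We then assemble the sequence and bound its length (Section 4.2), and we establish its correctness (Section 4.3).

Fix $R\ge n^2$ with $|\rho|,|\sigma|\le R$, and let
$$\ell=\Delta+1,\qquad\kappa=\lceil\log(n^5R\log p)\rceil,\qquad D=\{d\in\mathbb N\mid \ell-\kappa<d\le\ell\}.$$
Throughout this section, we assume that $100\kappa\le\ell\le n$. In both parts of Theorem 1.1, we can choose $R$ so that $\kappa=O(k)$. The assumption then follows from $ck\le\Delta<n$ for a sufficiently large constant $c$.

### 4.1 Ingredients

Our first ingredient is a short loop that separates consecutive tests. Let $\nu$ be the largest number of distinct states on a path of $A$ with $\ell$ transitions.

**Lemma 4.1.** *There is a loop $h$ of length at most $3n+2\kappa\Delta$ that visits at least $\min(\ell,\nu+\kappa)$ distinct states of $A$.*

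*Proof.* Suppose first that $\alpha_s$ or $\beta_s$ has length at least $\Delta$ for some $s$. Since shortest paths are simple, $h=\alpha_s\beta_s$ visits at least $\ell$ states, and its length is less than $2n$.

Otherwise, all $\alpha_s$ and $\beta_s$ are shorter than $\Delta$. Choose a state $s$ and a word $v$ of length $\ell$ whose path from $s$ visits $\nu$ states. The loop $\langle\alpha_sv\rangle$ has length at most $3\ell$. While too few states are visited, append $\alpha_t\beta_t$ for a state $t$ not yet visited. Such a state exists because $\ell\le n$. At most $\kappa$ loops are appended, each of length at most $2\Delta$. ∎

The second ingredient is a sparse sample of words. Call a product $L_1\times\dots\times L_d$ of nonempty subsets of $I$ *wide* if at least $\kappa$ of its factors contain more than one letter.

**Lemma 4.2.** *For each $d\in D$, there is a set $H_d\subseteq I^d$ of size $O(2^{-\kappa}p^d\,n\log p)$ that meets every wide product.*

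*Proof.* It suffices to meet the products with $\kappa$ factors of size two and $d-\kappa$ factors of size one. There are at most $p^{2d}$ of them, and each contains $2^\kappa$ words. By averaging, for any family of such products, some word lies in at least a fraction $2^\kappa/p^d$ of the family. We choose such words greedily. After $j$ steps, at most $p^{2d}\exp(-j2^\kappa/p^d)$ products remain. This is less than one once $j>2d\,2^{-\kappa}p^d\ln p$. ∎

The third ingredient is a partition into batches. Two words are *close* if they have a common, not necessarily contiguous, subsequence of length $\ell-4\kappa$.

**Lemma 4.3.** *For each $d\in D$, the set $I^d$ can be partitioned into at most $p^{d-\kappa}$ batches such that no two distinct words in a batch are close.*

*Proof.* Fix $w\in I^d$. A word in $I^d$ that is close to $w$ is determined by the positions of the common subsequence in both words and by its at most $4\kappa$ other letters. Counting $w$ itself, there are at most $\binom{\ell}{4\kappa}^2p^{4\kappa}$ such words.

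Since $4\kappa\le\ell/25$ and the binary entropy of $1/25$ is less than $1/4$, we have $\binom{\ell}{4\kappa}\le2^{\ell/4}$. The number of words close to $w$ is thus at most $p^{0.54\ell}\le p^{d-\kappa}$. A greedy coloring of the closeness graph yields the partition. ∎

Note that $h$, the sets $H_d$, and the batches can be computed deterministically in time polynomial in $p^\ell n$.

### 4.2 Construction

For $t\in S$, $w\in I^*$, and $z\in W$, we define the loop
$$T(t,w,z)=\langle\alpha_t\,w\,z\rangle\,h .$$
Its prefix $\alpha_twz$ is a test of the W-method. Our sequence $x$ consists of $\sigma$ followed by the three parts below. Within each part, the order is arbitrary.

- **Part I (short tests).** For all $t\in S$, all words $w$ with $|w|\le\ell-\kappa$, all $z,z'\in W$, and all prefixes $y$ of $h\,T(t,w,z)$, the loop
$$\rho\,\langle y\,z'\rangle .$$
- **Part II (sampled tests).** For all $t\in S$, $d\in D$, $w\in H_d$, and $z\in W$, the loop
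$$\rho\,h\,T(t,w,z).$$
- **Part III (batched tests).** For all $t\in S$, $d\in D$, $z\in W$, and all batches $C\subseteq I^d$, the loop
$$\rho\,h\prod_{w\in C}T(t,w,z).$$

**Lemma 4.4.** *The word $x$ has length $O\big(p^{\ell}n^2(n+\Delta\kappa)\big)$.*

*Proof.* For $|w|\le\ell$, the word $h\,T(t,w,z)$ has length $O(n+\Delta\kappa)$, which is $O(n^2)$ and hence $O(R)$.

Part I consists of $O(n^5p^{\ell-\kappa})$ loops of length $O(R)$. Part II consists of $O(2^{-\kappa}p^\ell n^3\log p)$ loops of length $O(R)$. Part III has $O(n^2p^{\ell-\kappa})$ prefixes $\rho h$, each of length $O(R)$. By the choice of $\kappa$, these three contributions are $O(p^\ell)$, and so is $|\sigma|$.

What remains are the at most $n^2\sum_{d\in D}p^d\le 2n^2p^\ell$ words $T(t,w,z)$ in Part III, each of length $O(n+\Delta\kappa)$. ∎

### 4.3 Correctness

We now prove the following theorem. Together with Lemma 4.4 and the running times stated above, it implies Theorem 1.1.

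**Theorem 4.5.** *The word $x$ is a $\Delta$-checking sequence for $A$.*

*Proof.* Suppose that $B$ passes $x$ from some home configuration. All the listed components of $x$ are loops. By Lemma 3.2, the prefix $\rho$ of each of them thus leads to the same home configuration $g_0$. Since $B$ passes Part I,
$$h\,T(t,w,z)\text{ is safe from }g_0,\quad\text{for all }t\in S,\ z\in W,\text{ and }|w|\le\ell-\kappa.\tag{1}$$

Let $g=g_0\cdot h$. The configuration at the end of $x$ is reachable from $g$. By (F2), it suffices to show that no bad configuration is reachable from $g$. We assume the contrary and derive a contradiction.

*The path to a fault.* We call the configurations $b_t=g\cdot\alpha_t$, for $t\in S$, the *basis*. By (1), these are $n$ distinct good configurations. By (F1), there are at most $\Delta$ other good configurations.

The *depth* of a configuration reachable from $g$ is the length of a shortest word that leads to it from some basis configuration. Reading a letter increases the depth by at most one. Let $d$ be the least depth of a bad configuration. Choose $t\in S$ and $w=w_1\cdots w_d$ such that $b_t\cdot w$ is bad, and let
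$$c_i=b_t\cdot w_1\cdots w_i\qquad\text{for }0\le i\le d.$$
By the minimality of $d$, each $c_i$ has depth $i$. Hence $c_1,\dots,c_{d-1}$ are distinct good configurations outside the basis, and $d\le\ell$. By (1), we also have $d>\ell-\kappa$, so $d\in D$.

Call a good configuration *stray* if it is neither in the basis nor among $c_1,\dots,c_{d-1}$. The number of stray configurations is at most
$$\Delta-(d-1)=\ell-d<\kappa.\tag{2}$$

Fix $z\in W$ with $c_d\cdot z=\bot$. For $1\le i\le d$, let
$$L_i=\{a\in I\mid c_{i-1}\cdot a=c_i\},$$
and note that $w_i\in L_i$. If $L_1\times\dots\times L_d$ were wide, it would contain a word $v\in H_d$, and $B$ would fail the loop $\rho\,h\,T(t,v,z)$ of Part II. Therefore,
$$L_i=\{w_i\}\quad\text{for all but fewer than $\kappa$ indices }i.\tag{3}$$

*The batch that detects it.* Let $C$ be the batch that contains $w$, and consider the loop of Part III for $t$, $d$, $z$, and $C$. Its prefix $\rho h$ leads to $g$.

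Let $v\in C$ be different from $w$. Then $v$ is not close to $w$. By Lemma 4.7 below, $T(t,v,z)$ is safe from $g$. This word consists of a loop followed by $h$, so Lemma 4.6 below yields $g\cdot T(t,v,z)=g$.

By induction along the batch, $T(t,w,z)$ is applied in the configuration $g$. However, $g\cdot\alpha_twz=c_d\cdot z=\bot$. This contradicts the assumption that $B$ passes $x$. ∎

It remains to prove the two lemmas used in the last step. We keep the notation and the assumptions of the proof above, including (1)–(3). The first lemma shows that $h$ erases the effect of a safe test.

**Lemma 4.6.** *If $h$ is safe from a home configuration $e$, then $e\cdot h=g$.*

*Proof.* Every state $s\in S$ occurs in the good configuration $b_s$. Call $s$ *duplicated* if it also occurs in another good configuration. At most $\Delta$ states are duplicated.

Moreover, a duplicated state occurs in one of $c_1,\dots,c_{d-1}$ or in a stray configuration. The states of the first kind lie on a path of $A$ with at most $\ell$ transitions, so there are at most $\nu$ of them. By (2), there are fewer than $\kappa$ states of the second kind.

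Hence fewer than $\min(\ell,\nu+\kappa)$ states are duplicated, and $h$ visits a state $u$ that is not. Let $y$ be a prefix of $h$ with $s_0\cdot y=u$. By (1), $h$ is also safe from $g_0$. Thus $e\cdot y$ and $g_0\cdot y$ are good configurations with first component $u$, and they must be equal. It follows that $e\cdot h=g_0\cdot h=g$. ∎

The second lemma shows that only words resembling $w$ can lead to a bad configuration. This includes bad configurations that are reached while reading $z$ or $h$.

**Lemma 4.7.** *Let $v\in I^d$. If $T(t,v,z)$ is not safe from $g$, then $v$ is close to $w$.*

*Proof.* We first show that $v$ has a prefix $y$ such that $y$ is safe from $b_t$ and $b_t\cdot y$ has depth at least $\ell-\kappa$. By (1), $\alpha_t$ is safe from $g$. We distinguish two cases.

*Case I: $v$ is not safe from $b_t$.* Let $y$ be the longest prefix of $v$ that is safe from $b_t$. The next letter leads to a bad configuration, whose depth is at least $d$. Hence $b_t\cdot y$ has depth at least $d-1\ge\ell-\kappa$.

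*Case II: $v$ is safe from $b_t$.* Let $e=b_t\cdot v$, and let $s$ be its first component. By assumption, the remainder $z\,\beta_{s\cdot z}\,h$ of $T(t,v,z)$ is not safe from $e$.

Suppose that $e$ has depth at most $\ell-\kappa$. Then $e=b_{t'}\cdot v'$ for some $t'\in S$ and some $v'$ with $|v'|\le\ell-\kappa$. Since $t'\cdot v'=s$, we have
$$T(t',v',z)=\alpha_{t'}\,v'\,z\,\beta_{s\cdot z}\,h .$$
This word is safe from $g$ by (1), so its suffix $z\,\beta_{s\cdot z}\,h$ is safe from $e$, a contradiction. Hence $e$ has depth greater than $\ell-\kappa$, and we take $y=v$.

Now follow the run on $y$ from $b_t$. For $1\le i\le\ell-\kappa$, let $j_i$ be the position of the letter with which the depth first reaches $i$. This letter leads from a good configuration of depth $i-1$ to a good configuration of depth $i$. The positions $j_i$ are strictly increasing.

We discard an index $i$ if one of the following holds:

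- $i=1$;
- some stray configuration has depth $i-1$ or $i$;
- $L_i\neq\{w_i\}$.

By (2) and (3), we discard fewer than $3\kappa$ indices. For each remaining $i$, the only good configurations of depths $i-1$ and $i$ are $c_{i-1}$ and $c_i$. The letter of $v$ at position $j_i$ therefore belongs to $L_i$ and equals $w_i$. These letters form a common subsequence of $v$ and $w$ of length at least $\ell-4\kappa$. ∎

## 5 Lower Bound

The lower bound is due to Vasilevskii [11] and holds even with a reliable reset. We include a short proof by the usual combination-lock construction, so that it is available for our definition and for every $p\ge2$. Together with Theorem 1.1, it implies Corollary 1.2, after increasing $c$ if necessary.

**Theorem 5.1.** *For all $p\ge2$, all sufficiently large $n$, and $1\le\Delta\le n/8$, there is a specification with $n$ states and $p$ inputs whose $\Delta$-checking sequences have length $\Omega(p^{\Delta+1}n^3)$.*

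*Proof.* Let $m=\lfloor n/2\rfloor-1$ and $m'=n-m-2$, and fix two inputs $a$ and $b$. The machine $A$ has the states $s_0,\dots,s_m$ and $t_0,\dots,t_{m'}$, with the transitions
$$s_j\cdot b=s_{j+1}\ \ (j<m),\qquad s_m\cdot b=t_{m'},\qquad t_i\cdot a=t_{i-1}\ \ (i\ge1),\qquad t_i\cdot b=s_1 .$$
All other transitions lead to $s_0$. The output is 1 when $t_0$ reads $b$, and 0 otherwise.

The machine is strongly connected. The word $a^ib$ ends with output 1 only from $t_i$. The word $b^{m+1-j}$ takes $s_j$ to $t_{m'}$, and it takes each $s_{j'}$ with $j'<j$ to one of $s_0,\dots,s_m$. Hence the states are pairwise inequivalent.

Consider the triples $(j,u,i)$ where $1\le j\le m/2$, $m/2\le i\le m$, and $u=u_1\cdots u_{\Delta+1}$ is a word that ends neither in $b$ nor in $aa$. There are at least $p^{\Delta+1}/4$ such words, and thus $\Omega(p^{\Delta+1}n^2)$ triples. The path of $u$ from $s_j$ stays within $s_0,\dots,s_m$ and ends in $s_0$.

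For each triple, we obtain an implementation $B$ by adding states $q_1,\dots,q_\Delta$ to $A$. The state $q_r$ has the same outputs and successors as $s_j\cdot u_1\cdots u_r$ in $A$. We then redirect $\Delta+1$ transitions so that $u$ leads along
$$s_j\to q_1\to\dots\to q_\Delta\to t_i .$$
From every state of $A$ or $B$, a long word of $a$'s leads to $s_0$. From there, $b^j\,u\,a^ib$ produces different outputs in the two machines. Hence no state of $B$ is equivalent to a state of $A$, and a checking sequence must lead from $(s_0,s_0)$ to $\bot$.

In this run, $B$ is in the same state as $A$ or in a copy of it, until it takes the last redirected transition. At that point, $B$ is in $t_i$ and $A$ is in $s_0$. The machines return to a common state after $i+1$ letters $a$ or after any other letter. Their outputs differ only if the next letters are exactly $a^ib$. The checking sequence must therefore contain $u\,a^ib$ at a position where $A$ is in $s_j$.

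In such an occurrence, the maximal block of $a$'s before the final $b$ has length $i$ or $i+1$. This block and the value of $i$ determine $u$ and $j$. Each block thus serves at most two triples. The checking sequence consequently contains $\Omega(p^{\Delta+1}n^2)$ disjoint blocks, each of length at least $m/2$. ∎

## 6 Related Work

In this section, we compare our results with earlier work, grouped by what is assumed about the machines. Lee and Yannakakis [7] survey the area, and Gaudel et al. [3] summarize the bounds for checking sequences.

**Reliable Resets.** Testing experiments on finite-state machines originate with Moore [8]. Our tests $\alpha_twz$ are those of Vasilevskii [11] and Chow [2], as is the counting argument that bounds the depth of a fault by $\Delta+1$. Their method resets the implementation before every test, and hence needs no information about how different tests interact. Vaandrager and Melse [12] show that such test suites are complete for larger classes of implementations, again in the presence of resets.

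**Restricted Specifications.** Hennie [4] constructs checking sequences from distinguishing sequences, and Hierons and Ural [5] optimize constructions of this kind. Yao et al. [14] treat specifications in which every state has a unique input/output sequence. Such sequences need not exist, and we do not assume them. For arbitrary specifications, Hennie's locating sequences use repetition and the pigeonhole principle to apply several words in the same state, which can require exponential length. Our blocking words serve the same purpose.

**Arbitrary Specifications.** The closest work is that of Yannakakis and Lee [13]. Lemma 3.1(1) is their probabilistic argument, which in turn resembles the construction of universal traversal sequences by Aleliunas et al. [1]. We apply it only to a set of loops whose size is polynomial in $n$ and independent of $\Delta$ and $p$. This confines its cost to a lower-order term, and it is also why Nisan's generator [9] suffices for derandomization. Replacing a reset by an input word is familiar from the learning algorithm of Rivest and Schapire [10], who use homing sequences (see also [6]). Their learner is adaptive and receives counterexamples, whereas our reset word is computed from the specification alone.

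## 7 Conclusion

We have determined the worst-case length of checking sequences up to a constant factor when, for a fixed alphabet, the number of extra states lies between $c\log n$ and $n/\log n$. In this range, testing without a reset is asymptotically as short as testing with one. Between $c\log^2n$ and $n/\log^2n$ extra states, optimal sequences can also be constructed deterministically.

Our results do not cover all values of $\Delta$. They do not determine the optimal length for fewer than $c\log n$ extra states, and in particular not for $\Delta=0$. For $n/\log n<\Delta<n$, our upper bound exceeds that of the W-method by up to a logarithmic factor. For $\Delta\ge n$, every state of the specification can be duplicated, so the reset of Section 3 would have to be replaced.
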